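# Traces and realization of mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. A. Melikhov proved that for $n>2$ every map of a $\mathbb Z/2$-homology $n$-sphere to a simply connected stably parallelizable $n$-manifold, in particular every self-map of $S^n$, is realizable by embeddings in $\mathbb R^{2n}$. We give a short proof, in which the geometric core of his argument is replaced by taking the trace of a matrix with zero diagonal. The same matrix decides realizability when the target has an arbitrary fundamental group.

&nbsp;

Throughout, $N$ and $M$ are connected oriented smooth $n$-manifolds without boundary, and $N$ is compact. Maps of $N$ to a non-compact manifold have degree zero. For $f\colon N\to M$ put
$$X_f=\{(x,y)\in N\times N\mid f(x)=f(y)\},\qquad \tilde N=N\times N\setminus\Delta_N,\qquad \Sigma_f=X_f\cap\tilde N,$$
and write $\tau(x,y)=(y,x)$ and $p_1(x,y)=x$. A smooth $f$ is *self-transverse* if $f\times f$ is transverse to $\Delta_M$ on $\tilde N$. In this case $\Sigma_f$ is an oriented $n$-manifold. We call a finite union $C$ of its compact components a *block*, and write $\deg C$ for the degree of $p_1\colon C\to N$.

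The projection $p_1|_{\Sigma_f}$ is regular at $(x,y)$ exactly when $f$ is regular at $y$. With the appropriate orientation convention, its sign there is the sign $\sigma(y)$ of $df_y$. Thus
$$\deg C=\sum_{y\,:\,(x,y)\in C}\sigma(y)\qquad\text{whenever $f(x)$ is a regular value.}\tag{$*$}$$

**Definition.** A continuous map $f\colon N\to M$ is *realizable* if $f\times 0\colon N\to M\times\mathbb R^n$ is a uniform limit of smooth embeddings.

*Remark.* For stably parallelizable $M$ this is the same as realizability in $\mathbb R^{2n}$ in the sense of [M1], by the standard fact that every embedding $M\subset\mathbb R^{2n}$ has trivial normal bundle.¹ A target with boundary can be replaced by its interior.

P. M. Akhmetiev [A1], [A2] showed that all maps between stably parallelizable $n$-manifolds are realizable if $n\ne1,2,3,7$. Melikhov [M1] proved that maps of $\mathbb Z/2$-homology spheres to simply connected manifolds are realizable for all $n>2$, including $3$ and $7$, and so are their maps of zero or odd degree. The case where $f_*\colon\pi_1(N)\to\pi_1(M)$ is onto appears in [M3].

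These results of Melikhov on realizability are contained in the next theorem. Following Hopf [H], let $\hat f\colon N\to\hat M$ be the lift of $f$ to the covering of $M$ corresponding to $f_*\pi_1(N)$.

**Theorem 1.** *Let $N$ be a $\mathbb Z/2$-homology $n$-sphere, $n>2$. A map $f\colon N\to M$ fails to be realizable if and only if $\deg f$ is even and $\deg\hat f$ is odd.*

If $\pi_1(M)=1$, then $\hat f=f$, and we obtain the main theorem of [M1].

**Corollary** (Melikhov). *For $n>2$, all maps from a $\mathbb Z/2$-homology $n$-sphere to a simply connected stably parallelizable $n$-manifold are realizable in $\mathbb R^{2n}$. In particular, so are all maps $S^n\to S^n$.*

The difficulty lies in the following statement.

**Theorem 2.** *Let $C$ be a block of a self-transverse map $f\colon N\to M$.*

(a) *If $f_*\colon\pi_1(N)\to\pi_1(M)$ is onto, then $\deg C=0$.*

(b) *If $\tau C=C$ and $\deg C$ is odd, then $\deg f$ is even and $\deg\hat f$ is odd.*

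For simply connected $M$, part (a) is [M1; Theorem 3]. The proof there, which is the only earlier one I know, uses Eulerian circuits to extend an arc in $M$ until its preimage has no negative components. It then closes the arc up, spans it by an immersed disk using the $h$-principle, and runs an induction over the critical levels of a sweep of this disk. The method is developed further in [M2]. Our proof, in §1, needs none of these constructions. We read $C$ as a matrix over each point of $M$ and observe that the eventual images of these matrices form a local system.

To pass from degrees to embeddings, call $f$ *generic* if it is self-transverse and is the first coordinate of an immersion $(f,g)\colon N\to M\times\mathbb R^n$ whose only self-intersections are transverse double points. Generic maps are dense, because such immersions are open and dense among smooth maps, and self-transverse maps are dense [GG; Chapters II, III].

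**Theorem 3.** *Let $N$ be a $\mathbb Z/2$-homology $n$-sphere, $n>2$, and let $f\colon N\to M$ be generic.*

(a) *If all $\tau$-invariant blocks have even degree, then $f$ is realizable.*

(b) *If $(f,g)$ is a smooth embedding for some $g\colon N\to\mathbb R^n$, then all $\tau$-invariant blocks have even degree.*

This is a form of [M1; Theorem 1], which goes back to Akhmetiev and is deduced in [M1] from the completeness of the van Kampen–Skopenkov obstruction (cf. [RS]). In §2 we prove it directly from the ordinary Whitney trick.

*Proof of Theorem 1.* The parities of $\deg f$ and $\deg\hat f$ are homotopy invariants, and a uniform limit of realizable maps is realizable. So if $f$ is not realizable, we may assume it generic. By Theorem 3(a) it has an invariant block of odd degree, and Theorem 2(b) applies.

Conversely, let $\deg f$ be even and $\deg\hat f$ odd, and suppose that $f$ is realizable. After a small homotopy of $f$ there is a smooth embedding $(f,g)$. Since embeddings form an open set, we may take $f$ self-transverse. The set $\{(x,y)\in X_f\mid\hat f(x)\ne\hat f(y)\}$ is open and closed in $X_f$ and misses $\Delta_N$, so it is an invariant block. By $(*)$ its degree is $\deg f-\deg\hat f$, which is odd. This contradicts Theorem 3(b). ∎

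**Example.** The three-dimensional results of [M1] on non-realizable maps follow at once. Let $N=S^3$ and let $M$ be closed, so that $\hat M$ is the universal cover. If $\pi_1(M)$ is infinite, then $\deg\hat f=0$. Otherwise $\deg f=|\pi_1(M)|\deg\hat f$, and $\hat f$ can have any degree, since $\hat M$ is a homotopy sphere. Hence a non-realizable map $S^3\to M$ exists exactly when $|\pi_1(M)|$ is finite and even. For the Poincaré sphere $P$, a degree one map $P\to S^3$ followed by the covering $S^3\to P$ has $\deg\hat f=1$ and $\deg f=120$, so it is not realizable.

The application to Daverman's problem [D; E16] also requires the case $n=2$. We recall its proof, as recorded in [M1], to which we have nothing to add.

**Theorem** (Yamamoto–Akhmetiev). *Every map $f\colon S^2\to S^2$ is realizable.*

*Proof.* Let $q\colon S^2\to\mathbb R$ be the height function. Perturb $f$ so that the poles are regular values and $h=qf$ is a Morse function with saddles on distinct levels. For a critical value $c$ and small $\delta$, each component of $h^{-1}[c-\delta,c+\delta]$ is a disk, an annulus or a pair of pants. Embed these side by side in $[c-\delta,c+\delta]\times\mathbb R^2$ in the standard way, with height $h$. The circles at either end then bound disjoint disks, and we arrange that they run counterclockwise when oriented as boundaries of sublevel sets.

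Any two such embeddings of a union of circles in the plane are isotopic, so the gaps between the slabs can be filled. This gives a smooth embedding $(h,g)$. Then $(f,\varepsilon g)$ is an embedding for every $\varepsilon>0$. ∎

**Corollary** (Melikhov). *For $n>1$, every limit of an inverse sequence of $n$-spheres embeds in $\mathbb R^{2n}$.*

*Proof* (Isbell [I]). Let $f_i$ be the bonding maps and $\pi_i$ the projections of the limit. Choose smooth embeddings $e_i\colon S^n\to\mathbb R^{2n}$ inductively, with $e_{i+1}$ within $\varepsilon_i$ of $e_if_i$. The diameters of the point-inverses of $e_i\pi_i$ tend to zero uniformly. So if the $\varepsilon_i$ are chosen to decrease fast enough, these maps converge uniformly to an injection. ∎

---

¹ Compare [KM; Lemmas 3.5, 8.3]. The normal bundle is stably trivial of rank $n$. By obstruction theory it is trivial if $M$ is open, and otherwise is induced from a multiple $k[TS^n]\in\pi_{n-1}SO(n)$ by a degree one map $M\to S^n$. The Pontryagin–Thom collapse then gives a degree one map of $S^{2n}$ to the Thom space $S^n\cup_{k[\iota,\iota]}e^{2n}$, so $k[\iota,\iota]=0$. It is classical that $[TS^n]$ and the Whitehead square $[\iota,\iota]$ have the same order.

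## 1. The matrix of a block

Here we prove Theorem 2. Nothing is assumed about $n$ or about the homology of $N$.

We may suppose that $d=\deg C$ is nonzero. Then $f$ has a regular point, so by Sard's theorem its image contains a regular value $z$. Write $N_w=f^{-1}(w)$ for $w\in M$. Let $c\colon X_f\to\{0,1\}$ be the characteristic function of $C$. Since $C$ is compact and open in $X_f$, the function $c$ is locally constant.

**Definition.** The *matrix of $C$* is the square matrix, indexed by the finite set $N_z$, with entries
$$A_{xy}=c(x,y)\,\sigma(y).$$

Its diagonal is zero, because $C$ misses $\Delta_N$. By $(*)$ all its row sums equal $d$, so $d$ is an eigenvalue.

To see what to expect, let $z$ cross a fold. Two new points appear in $N_z$, with equal rows and opposite columns, and this changes only the nilpotent part of $A$. The invertible part should therefore be transportable over all of $M$. The proof below does this without examining singularities. It uses the fact, familiar from shift equivalence in symbolic dynamics [LM; Chapter 7], that products $RS$ and $SR$ have isomorphic eventual images.

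**Lemma 1.** *For large $m$, the rows of $A^m$ indexed by $x$ and $x'$ coincide whenever $\hat f(x)=\hat f(x')$.*

*Proof.* For any $w\in M$, let $V_w$ be the space of locally constant functions $N_w\to\mathbb Q$. Each open and closed subset $P\subset N_w$ has a local degree $\mu(P)\in\mathbb Z$, namely the degree over $w$ of the restriction of $f$ to any open set meeting $N_w$ in $P$ [Do; VIII.4]. It is additive in $P$, so elements of $V_w$ can be integrated against $\mu$, the integrals being finite sums. Define $A_w\colon V_w\to V_w$ and its eventual image $E_w$ by
$$(A_wu)(x)=\int_{N_w}c(x,y)\,u(y)\,d\mu(y),\qquad E_w=\bigcap_m\operatorname{im}A_w^m .$$
Then $A_z=A$, and $E_z=\operatorname{im}A^m$ for large $m$. We claim that the spaces $E_w$ form a local system on $M$.

Fix $w_0\in M$. By compactness, $N_{w_0}$ splits into finitely many open and closed sets $P_1,\dots,P_k$ such that $c$ takes a constant value $c_{ij}$ on $P_i\times P_j$. (Take the $\delta$-chain components for small $\delta$.) By compactness again, the preimage of a small open ball $U$ about $w_0$ splits into disjoint open sets $U_i\supset P_i$ with $c=c_{ij}$ on $X_f\cap(U_i\times U_j)$. Let $d_j$ be the degree of the proper map $f\colon U_j\to U$. Thus $\mu(U_j\cap N_w)=d_j$ for all $w\in U$.

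For $w\in U$ define $R_w\colon\mathbb Q^k\to V_w$ and $S_w\colon V_w\to\mathbb Q^k$ by
$$R_wa=a_i\ \text{ on }U_i\cap N_w,\qquad (S_wu)_i=\sum_jc_{ij}\int_{U_j\cap N_w}u\,d\mu .$$
Then $R_wS_w=A_w$, whereas $S_wR_w$ is the matrix $B=(c_{ij}d_j)$, *which does not depend on $w$*.

Let $E\subset\mathbb Q^k$ be the eventual image of $B$. The identities $R_wB^m=A_w^mR_w$ and $A_w^{m+1}=R_wB^mS_w$ show that $R_w(E)=E_w$. Moreover $R_w$ is injective on $E$, since $B=S_wR_w$ is. So the maps $R_w\colon E\to E_w$ trivialize our family over $U$. Two locally constant functions near a fiber of $f$ that agree on that fiber agree on all nearby fibers. Hence the transition maps between these trivializations are locally constant, which proves the claim.

Now let $\hat f(x)=\hat f(x')$. Since $\hat f$ is onto on fundamental groups, there is a path $\gamma$ from $x$ to $x'$ such that the loop $f\gamma$ is null-homotopic. Given $u\in E_z$, let $u_t\in E_{f\gamma(t)}$ be its parallel transport along $f\gamma$, so that $u_0=u_1=u$. Locally in $t$ we have $u_t=R_{f\gamma(t)}a$ and $\gamma(t)\in U_i$, with $a$ and $i$ fixed, and then $u_t(\gamma(t))=a_i$. Therefore $u_t(\gamma(t))$ is constant, and $u(x)=u(x')$. Apply this to the columns of $A^m$. ∎

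*Proof of Theorem 2.* (a) Here $\hat f=f$, so all rows of $A^m$ coincide and $A^m$ has rank at most one. Thus $d$ is the only nonzero eigenvalue of $A$, and its algebraic multiplicity is one. Hence $d=\operatorname{tr}A=0$, a contradiction.

(b) The matrix $(c(x,y))$ is symmetric with zero diagonal, so the sum of its entries is even. Each row has odd sum by $(*)$. So the number of rows is even, and hence so is $\deg f$.

By symmetry and $(*)$, the row vector $\sigma=(\sigma(x))$ satisfies $\sigma A=d\sigma$. Therefore, for any $y\in N_z$,
$$d^m\sigma(y)=\sum_{x\in N_z}\sigma(x)\,(A^m)_{xy}.$$
Group the terms by the value of $\hat f(x)$. Within a group, the integer $(A^m)_{xy}$ is constant by Lemma 1, and the signs add up to $\deg\hat f$. So $\deg\hat f$ divides the odd number $d^m$. ∎

**Example.** For the covering $S^3\to\mathbb RP^3$ and $C=\{(x,-x)\}$ we get $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The eigenvalue $d=1$ is cancelled in the trace by the eigenvalue $-1$, whose eigenlines form the nontrivial rank one local system on $\mathbb RP^3$.

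## 2. Cancelling the double points

This section proves Theorem 3 and makes no use of §1. The first lemma is taken from [M1; §3], with essentially the same proof.

**Lemma 2.** *Let $N$ be a $\mathbb Z/2$-homology sphere, $C$ an invariant block, and $s\colon C\to\mathbb R^n$ a smooth map transverse to $0$ with $s\tau=-s$. Then the number of $\tau$-orbits in $s^{-1}(0)$ has the parity of $\deg C$.*

*Proof.* Use coefficients $\mathbb Z/2$. The bundle $p_1\colon\tilde N\to N$ has acyclic fiber, so it induces an isomorphism in homology. Let $Q=\tilde N/\tau$, let $\eta$ be the line bundle of the double cover $\pi\colon\tilde N\to Q$, and put $w=w_1(\eta)$. Consider the Gysin sequence, in which $\pi^!$ is the transfer:
$$H_{i+1}(Q)\xrightarrow{\frown w}H_i(Q)\xrightarrow{\pi^!}H_i(\tilde N)\xrightarrow{\pi_*}H_i(Q)\xrightarrow{\frown w}H_{i-1}(Q).$$
Descending induction gives $H_i(Q)=0$ for $i>n$, so $\pi^!$ is injective on $H_n(Q)$. On $H_n(\tilde N)=\mathbb Z/2$ we have $\pi^!\pi_*=1+\tau_*=0$, and hence $\pi_*=0$. Thus $\frown w$ is injective on $H_i(Q)$ for $0<i\le n$.

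It follows that $w^n[C/\tau]=0$ if and only if $[C/\tau]=0$ in $H_n(Q)$. This is equivalent to $[C]=\pi^![C/\tau]=0$, that is, to $\deg C$ being even. Finally, $s$ is a transverse section of $n\eta$ over $C/\tau$, so $w^n[C/\tau]$ counts its zeros modulo $2$. ∎

*Proof of Theorem 3(b).* Apply Lemma 2 to $s(x,y)=g(x)-g(y)$, which has no zeros on $\Sigma_f$. ∎

For part (a) we recall Whitney's two constructions [W]; for the second see also [Mi; Lemma 6.7 and its proof]. Let $F\colon N\to M\times\mathbb R^n$, $n>2$, be an immersion with only transverse double points. An ordered double point $(x,y)$ has a sign, the intersection number of the sheet through $x$ with the sheet through $y$. Reversing the order multiplies the sign by $(-1)^n$.

**(W1)** An arbitrarily $C^0$-small change of $F$ in an arbitrarily small disk creates exactly one new double point, having a prescribed sign for a suitable order.

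**(W2)** Let $(x_0,y_0)$ and $(x_1,y_1)$ be double points of opposite signs, joined by disjoint smooth arcs $x_t$, $y_t$ whose interiors avoid the preimages of double points. Let $\varphi$ be a continuous map of $D=\{(t,r)\mid 0\le r\le t(1-t)\}$ to $M\times\mathbb R^n$, equal to $F(x_t)$ on the lower edge and to $F(y_t)$ on the upper edge. After an arbitrarily $C^0$-small change rel $\partial D$, the map $\varphi$ extends to an embedding $\Phi$ of a neighborhood of $D\times0\times0$ in $\mathbb R^2\times\mathbb R^{n-1}\times\mathbb R^{n-1}$. In its coordinates $(t,r,a,b)$, the image of $F$ consists of the two sheets
$$\{r=0,\ b=0\}\qquad\text{and}\qquad\{r=t(1-t),\ a=0\}.$$

The small change in (W2) consists in making $\varphi$ standard on a thin collar and applying general position elsewhere, using $2+n<2n$. General position also makes finitely many such disks disjoint if their boundaries are disjoint.

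*Proof of Theorem 3(a).* Give $M$ a Riemannian metric and fix a small $\varepsilon>0$. Let $F=(f,g)$ be an immersion with only transverse double points, scaled so that $|g|<\varepsilon$. All its ordered double points lie in the open set
$$W=\{(x,y)\in N\times N\mid\operatorname{dist}(f(x),f(y))<\varepsilon\}\supset X_f .$$
We first match the double points in pairs so that the two members of each pair, suitably ordered, have opposite signs and lie in the same component of $W$.

Let $K$ be a component of $W$ not containing $\Delta_N$. Then $C=K\cap X_f$ is open and closed in $X_f$ and misses $\Delta_N$, so it is a block. The ordered double points in $K$ are the zeros of $s(x,y)=g(x)-g(y)$ on $C$. These zeros are transverse, and their signs agree with the intersection signs up to a common factor. The signs add up to zero, since a map of a closed manifold to $\mathbb R^n$ has degree zero. There are three cases.

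- If $\tau K\ne K$, match the positive zeros in $K$ with the negative ones. This accounts for $\tau K$ as well.
- If $\tau K=K$ and $n$ is even, each double point occurs twice with the same sign. So there are equally many double points of each sign.
- If $\tau K=K$ and $n$ is odd, the number of double points is even, by Lemma 2 and the hypothesis. Each of them can be given either sign by the choice of order.

For each double point in the component containing $\Delta_N$, create a partner of the opposite sign by (W1), near the diagonal and hence in the same component. We still write $F$ for the resulting immersion, which we may keep at distance less than $\varepsilon$ from $f\times0$.

Join the members of each pair by a path $(x_t,y_t)$ in $W$. Since $W$ is open and $n>2$, we may assume that the paths $x_t$ and $y_t$, for all pairs together, are disjoint smooth arcs whose interiors avoid the preimages of double points. We have $\operatorname{dist}(F(x_t),F(y_t))<3\varepsilon$. For small $\varepsilon$ we can therefore define $\varphi$ by sending the vertical segment of $D$ over $t$ to the shortest geodesic from $F(x_t)$ to $F(y_t)$. By (W2) we obtain embeddings $\Phi$ with disjoint images, one for each pair, under which the vertical segments of $D$ still have images of diameter less than $3\varepsilon$.

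In each of these charts, move the first sheet by
$$(t,0,a,0)\mapsto(t,\rho(t,a),a,0).$$
Here $\rho\ge0$ is smooth, is supported very near $[0,1]\times0$, satisfies $\rho(t,0)>t(1-t)$, and exceeds $\max(t(1-t),0)$ by very little. The two sheets become disjoint. Each point moves within a thin neighborhood of a single vertical segment, hence by less than $3\varepsilon$. As the charts are disjoint, no point moves twice. The result is a smooth embedding within $4\varepsilon$ of $f\times0$. ∎
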